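\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\DeclareMathOperator{\pg}{pg}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\title{There is no distance-regular graph in three infinite families,\\ one starting at $(75,32,10,16)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a congruence modulo $4$ for eigenvalue multiplicities of distance-regular graphs of arbitrary diameter. The theorem of Azarija and Marc that there is no $(75,32,10,16)$ strongly regular graph is one instance of it. The proof compares the discriminant of an eigenspace at the prime $2$ and at the odd primes, and needs no computer. We obtain a feasibility condition for antipodal covers of complete graphs of every index, and we exclude an infinite family of primitive intersection arrays of diameter $3$. In particular, there is no distance-regular graph with intersection array $\{30,22,9;1,3,20\}$ or $\{42,39,1;1,1,42\}$. A version of the congruence holds for irrational eigenvalues.
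\end{abstract}

\section{Introduction}

A connected graph of diameter $d$ is {\em distance-regular} with intersection array $\{b_0,\ldots,b_{d-1};c_1,\ldots,c_d\}$ if, whenever $x$ and $y$ are at distance $i$, the vertex $y$ has $b_i$ neighbors at distance $i+1$ from $x$ and $c_i$ neighbors at distance $i-1$ from $x$. For $d=2$ these are the connected, non-complete strongly regular graphs (SRGs), and the parameters $(v,k,\lambda,\mu)$ correspond to the array $\{k,k-\lambda-1;1,\mu\}$.

The basic problem is to decide which arrays occur. The standard tests are the integrality of certain counts and of the eigenvalue multiplicities, the Krein conditions and the absolute bound \cite{BCN}. Many arrays pass all of them. For a long time one such case was the SRG with parameters $(75,32,10,16)$. Azarija and Marc \cite{AM} excluded it using star complements and about $150000$ hours of CPU time. They deduced that there is no regular two-graph on $76$ points and no partial geometry $\pg(4,7,2)$.

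Their theorem has since been strengthened in terms of equiangular lines. The graph would give $76$ such lines in $\mathbb{R}^{19}$. Greaves, Syatriadi and Yatsyna \cite{GSY} showed that there are at most $74$, and Djaljapayan, Liao and Yu \cite{DLY} showed that the maximum is $72$. Further parameter sets of SRGs have been excluded in \cite{AM2,Akiyama,LWYC}. These results concern particular dimensions or particular parameters.

In this paper we show that the theorem of \cite{AM} is a case of a congruence that holds in every diameter. Call an integer {\em good} if it is divisible neither by $4$ nor by a prime $p\equiv 3 \pmod 4$. The positive good integers are exactly the sums of two coprime squares. Let a distance-regular graph have odd order $v$ and valency $k$, and let $\theta\neq k$ be an integer eigenvalue of multiplicity $m$. Suppose that the product of the differences $\theta-\eta$, over the distinct eigenvalues $\eta\neq k,\theta$, is good. We prove that
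$$m\equiv \gcd(v,k-\theta)-1 \pmod 4\,.$$
For $(75,32,10,16)$ and $\theta=-8$ this reads $18\equiv 4 \pmod 4$, which is false.

Our main theorem is more general and also applies to graphs of even order. It excludes an infinite family of primitive arrays starting with $\{30,22,9;1,3,20\}$, one of the arrays left by Koolen and Park \cite{KP} in their study of Shilla graphs. Regular two-graphs correspond to antipodal distance-regular double covers of complete graphs, and we also obtain a condition on covers of any index. It excludes a further infinite family, as well as the array $\{42,39,1;1,1,42\}$, whose possible automorphisms were studied by Makhnev and Tsiovkina \cite{MT}. To our knowledge these two arrays were open.

The idea of excluding a configuration through the invariants of a rational quadratic form goes back to Bruck and Ryser \cite{BR}. The closest earlier work that we know is that of Bannai, Munemasa and Venkov \cite{BMV} and of Nebe and Venkov \cite{NV} on lattices generated by tight spherical designs, and that of Bagchi \cite{Bagchi} on discriminants of eigenspaces of SRGs and quasi-symmetric designs. The splitting of even $2$-adic forms used in Lemma \ref{lem:split} is classical \cite[Ch.~15]{CS}.

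The next section introduces the discriminant of an eigenspace and treats the odd primes. Section \ref{sec:two} deals with the prime $2$. In Section \ref{sec:main} we combine the two and derive the non-existence results. We end with some small cases and with the limits of the method.

\section{Preliminaries}

\subsection{Eigenprojections}

By a {\em projection} we mean a symmetric matrix $E$ with $E^2=E$. Its entries are rational unless we say otherwise. We write $\one$ for the all-ones vector, $J$ for the all-ones matrix and $\nu_p$ for the $p$-adic valuation. A number or a matrix is {\em $p$-integral} if its entries lie in the ring $\Z_{(p)}$ of rationals with denominator prime to $p$.

Let $X$ be a connected $k$-regular graph of order $v$ with adjacency matrix $A$. The orthogonal projection onto the eigenspace of an integer eigenvalue $\theta$ is rational, and we call it the projection of $\theta$. The projection of $k$ is $J/v$, and all the others annihilate $\one$.

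Suppose that $X$ is distance-regular. Let $A_i$ be its distance-$i$ matrix, $k_i$ the row sum of $A_i$, and $a_i=k-b_i-c_i$, where $c_0=b_d=0$. A number $\theta$ is an eigenvalue exactly when there are $u_0=1,u_1,\ldots,u_d$ with
\begin{equation}\label{eq:cos}
c_iu_{i-1}+a_iu_i+b_iu_{i+1}=\theta u_i \qquad (0\le i\le d)\,.
\end{equation}
Its projection $E$ and multiplicity $m$ are then given by \cite[\S4.1]{BCN}
\begin{equation}\label{eq:biggs}
E=\frac mv\sum_i u_iA_i\,,\qquad \frac vm=\sum_i k_iu_i^2\,.
\end{equation}

\begin{lemma}\label{lem:block}
Let $f,g\in\Z[x]$ be monic and coprime modulo a prime $p$, and suppose that $f(A)g(A)=0$. Then the orthogonal projection onto $\ker f(A)$ is $p$-integral.
\end{lemma}

\begin{proof}
The resultant of $f$ and $g$ is prime to $p$, so $af+bg=1$ for some $a,b\in\Z_{(p)}[x]$. The space is the orthogonal sum of $\ker f(A)$ and $\ker g(A)$. The matrix $b(A)g(A)$ is the identity on the first summand and zero on the second.
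\end{proof}

\subsection{Discriminants}

Let $E$ be a projection of order $v$ with column space $V\subseteq\Q^v$. Its {\em discriminant} $\Delta(E)$ is the determinant of the Gram matrix of a basis of $V$. This is a positive rational number, well defined up to squares. For example, $\Delta(J/v)=v$. If $E$ and $F$ are projections with $EF=0$, then $\Delta(E+F)=\Delta(E)\Delta(F)$.

Fix a prime $p$ and put $R=\Z_{(p)}$. Define
$$L=V\cap R^v\,,\qquad L^*=\{y\in V\mid x\cdot y\in R \mbox{ for all } x\in L\}\,.$$

\begin{lemma}\label{lem:dual}
We have $L^*=ER^v$.
\end{lemma}

\begin{proof}
For $x\in L$ and $z\in R^v$ we have $x\cdot Ez=x\cdot z\in R$, so $ER^v\subseteq L^*$. Since $R^v/L$ is torsion-free, $L$ is a direct summand of $R^v$. Hence for $y\in L^*$ the map $x\mapsto x\cdot y$ extends from $L$ to $R^v$, where it has the form $x\mapsto x\cdot z$ with $z\in R^v$. Then $y-Ez$ lies in $V$ and is orthogonal to $V$, so $y=Ez$.
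\end{proof}

\begin{lemma}\label{lem:odd}
If $E$ is $p$-integral, then $\nu_p(\Delta(E))$ is even. More generally, if $F$ is a projection with $EF=0$ and $E+F$ is $p$-integral, then $\nu_p(\Delta(E))\equiv\nu_p(\Delta(F)) \pmod 2$.
\end{lemma}

\begin{proof}
If $E$ is $p$-integral, Lemma \ref{lem:dual} gives $L^*=L$. The Gram matrix of a basis of $L$ is then invertible over $R$, so its determinant has valuation $0$. For the second claim apply the first to $E+F$.
\end{proof}

\subsection{Approach}

For a positive rational $a$ put
$$\chi(a)=\prod_{p\equiv 3\ (\mathrm{mod}\ 4)}(-1)^{\nu_p(a)}\,.$$
The function $\chi$ is multiplicative and trivial on squares. Moreover, $a/2^{\nu_2(a)}\equiv\chi(a)$ modulo $4\Z_{(2)}$.

We can therefore compute $\chi(\Delta(E))$ in two ways. One uses Lemma \ref{lem:odd} at the primes $p\equiv 3\pmod 4$, and the other works at the prime $2$ alone. The primes $p\equiv1\pmod 4$ enter neither computation, so we need no information about them. When the two answers differ, the graph does not exist.

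\section{The discriminant at the prime two}\label{sec:two}

In this section $R=\Z_{(2)}$. Call a projection $E$ {\em even} if $E\one=0$, the matrix $2E$ is $2$-integral, and the diagonal entries of $E$ are $2$-integral. We show the following.

\begin{prop}\label{prop:two}
Let $E$ be an even projection of rank $m$. Then $m$ is even, and $(-1)^{m/2}\Delta(E)$ is a square times an element of $1+4R$. In particular,
$$\chi(\Delta(E))=(-1)^{m/2}\,.$$
\end{prop}

We first recall how forms with even diagonal split.

\begin{lemma}\label{lem:split}
Let $G$ be a symmetric matrix over $R$ with diagonal entries in $2R$. Then $G$ is congruent over $R$ to a block sum $G_1\oplus 2H$, where $H$ is a matrix over $R$, the order $2t$ of $G_1$ is even, and $(-1)^t\det G_1$ is the square of a unit times an element of $1+4R$. Either block may be empty.
\end{lemma}

\begin{proof}
If all entries of $G$ lie in $2R$, we are done. Otherwise some off-diagonal entry $b$ is a unit. It lies in a principal submatrix $\left(\begin{smallmatrix}2a&b\\ b&2c\end{smallmatrix}\right)$ of determinant $-b^2(1-4ac/b^2)$. This determinant is a unit, so the submatrix splits off as a direct summand. All values $x^tGx$ lie in $2R$, so the remaining block again has its diagonal in $2R$. The claim follows by induction.
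\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Since $E\one=0$, every $x\in L$ satisfies $x\cdot x\equiv(x\cdot\one)^2=0$ modulo $2R$. Hence $L$ has a basis with Gram matrix $G_1\oplus 2H$ as in Lemma \ref{lem:split}. The dual basis is a basis of $L^*$ with Gram matrix $G_1^{-1}\oplus\frac12H^{-1}$.

By Lemma \ref{lem:dual}, any $y,y'\in L^*$ can be written as $y=Ez$ and $y'=Ez'$ with $z,z'\in R^v$. Therefore
$$2\,y\cdot y'=z^t(2E)z'\in R\,,\qquad y\cdot y=\sum_iE_{ii}z_i^2+\sum_{i<j}2E_{ij}z_iz_j\in R\,.$$
Thus $H^{-1}$ is a matrix over $R$ with diagonal in $2R$. As $H$ is also a matrix over $R$, its determinant is a unit.

Apply Lemma \ref{lem:split} to $H^{-1}$. The second block is empty because $\det H^{-1}$ is a unit. So $H$ has even order $2s$, and $(-1)^s\det H$ is a square times an element of $1+4R$. Finally, $m=2t+2s$ and $\Delta(E)=4^s\det G_1\det H$.
\end{proof}

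\section{Main result}\label{sec:main}

\subsection{The congruence}

For a distance-regular graph the hypotheses of the next theorem can be read off from the intersection array, using \eqref{eq:cos} and \eqref{eq:biggs}.

\begin{theorem}\label{thm:main}
Let $X$ be a connected $k$-regular graph of order $v$, and let $\theta\ne k$ be an integer eigenvalue with multiplicity $m$ and projection $E$. Suppose that
\begin{itemize}
\item[(a)] $2E$ and the diagonal of $E$ are $2$-integral, and
\item[(b)] for every prime $p\equiv3\pmod4$, either $E$ or $E+J/v$ is $p$-integral.
\end{itemize}
Let $z$ be the product of the powers $p^{\nu_p(v)}$ over the primes $p\equiv 3\pmod 4$ for which $E$ is not $p$-integral. Then $m\equiv z-1\pmod 4$.
\end{theorem}

\begin{proof}
By (b) and Lemma \ref{lem:odd}, we have $\nu_p(\Delta(E))\equiv\nu_p(z)\pmod 2$ for every prime $p\equiv3\pmod4$. Hence $\chi(\Delta(E))=\chi(z)$. By (a) the projection $E$ is even, so Proposition \ref{prop:two} shows that $m$ is even and $\chi(z)=(-1)^{m/2}$. Since $z$ is odd, $z\equiv\chi(z)\pmod 4$, and the claim follows.
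\end{proof}

For graphs of odd order there is a criterion in terms of the spectrum alone.

\begin{cor}\label{cor:odd}
Let $X$ be a distance-regular graph of odd order $v$ and valency $k$, and let $\theta\neq k$ be an integer eigenvalue of multiplicity $m$. Put $g(x)=\prod(x-\eta)$, where $\eta$ runs over the distinct eigenvalues other than $k$ and $\theta$. If $g(\theta)$ is good, then
$$m\equiv\gcd(v,k-\theta)-1\pmod 4\,.$$
\end{cor}

\begin{proof}
The polynomial $g$ has integer coefficients, and
$$g(\theta)E=g(A)-\frac{g(k)}{v}J\,.$$
Since $v$ is odd and $4\nmid g(\theta)$, the matrix $2E$ is $2$-integral. The diagonal entries of $E$ equal $m/v$, so (a) holds.

Let $p\equiv3\pmod4$, so that $p\nmid g(\theta)$. If $p\nmid k-\theta$, then $E$ is $p$-integral by Lemma \ref{lem:block}. Suppose that $p\mid k-\theta$. Then $p\nmid g(k)$, and $E+J/v$ is $p$-integral by the same lemma. In this case $E$ is $p$-integral only if $p\nmid v$. Moreover, the matrix $(A-\theta I)g(A)=(k-\theta)g(k)J/v$ is integral, so $\nu_p(v)\le\nu_p(k-\theta)$.

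Thus (b) holds, and in both cases $\nu_p(z)=\nu_p(\gcd(v,k-\theta))$. Therefore $z\equiv\gcd(v,k-\theta)\pmod 4$, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{Antipodal covers}

An {\em $(n,r,c)$-cover}, with $r\ge2$, is a distance-regular graph with intersection array
$$\{n-1,(r-1)c,1;1,c,n-1\}\,.$$
We use the following facts from \cite{GH}. The vertices of such a graph fall into $n$ independent sets of size $r$, the {\em fibres}, and any two fibres are joined by a perfect matching. On the vectors that are constant on fibres, $A$ has the simple eigenvalue $n-1$ and the eigenvalue $-1$. On their orthogonal complement its eigenvalues are the two roots $\sigma,\sigma'$ of
$$x^2-(n-2-rc)x-(n-1)\,.$$
In particular,
\begin{equation}\label{eq:roots}
\sigma\sigma'=1-n\,,\qquad(\sigma+1)(\sigma'+1)=-rc\,.
\end{equation}

Suppose that $n$ is odd and that $\sigma,\sigma'$ are integers with good difference. At least one of them is even, and if both are even then exactly one is divisible by $4$. So we may choose the names so that $\nu_2(\sigma)>\nu_2(\sigma')$.

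The index $r$ may be divisible by any prime, so Theorem \ref{thm:main} need not apply. The fibres supply the missing information.

\begin{theorem}\label{thm:cover}
Suppose that an $(n,r,c)$-cover exists with $n$ odd, that $\sigma$ and $\sigma'$ are integers with $\sigma-\sigma'$ good, and that $\nu_2(\sigma)>\nu_2(\sigma')$. Then
$$\gcd(r,\sigma+1)\equiv\begin{cases}1\pmod 4&\mbox{if $r$ is odd,}\\ n\pmod 4&\mbox{if $r$ is even.}\end{cases}$$
\end{theorem}

\begin{proof}
Let $P$ be the projection that averages over each fibre. Put $F_0=J/(nr)$ and $F_1=P-F_0$, the projections of $n-1$ and $-1$. We have $\Delta(P)=r^n$ and $\Delta(F_0)=nr$. Since $n$ is odd, $\Delta(F_1)=n$ up to squares. The projection of $\sigma'$ is
$$E=\frac{(A-\sigma I)(I-P)}{\sigma'-\sigma}\,.$$
Both $A$ and $AP$ have zero diagonal. Hence the diagonal entries of $E$ equal $m/(nr)$, where the rank of $E$ is
$$m=\frac{\sigma n(r-1)}{\sigma-\sigma'}\,.$$
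Put $h=\gcd(r,\sigma+1)$. This number is odd because $\sigma$ is even.

We first show that $\chi(\Delta(E))=\chi(h)$. Let $p\equiv3\pmod 4$, so that $p\nmid\sigma-\sigma'$. If $p\nmid r$, then $E$ is $p$-integral and $p\nmid h$. Suppose that $p\mid r$. By \eqref{eq:roots}, one of $\sigma,\sigma'$ is congruent to $-1$ modulo $p$ and the other to $n-1$. They are incongruent, so $p\nmid n$. There are two cases.
\begin{itemize}
\item If $\sigma'\equiv-1\pmod p$, then $E+F_1$ is $p$-integral by Lemma \ref{lem:block}. So $\nu_p(\Delta(E))\equiv\nu_p(n)=0\pmod 2$. Here $p\nmid h$.
\item If $\sigma\equiv-1\pmod p$, then $E+F_0$ is $p$-integral. So $\nu_p(\Delta(E))\equiv\nu_p(r)\pmod2$. Since $p\nmid\sigma'+1$, equation \eqref{eq:roots} gives $\nu_p(r)\le\nu_p(\sigma+1)$, and hence $\nu_p(r)=\nu_p(h)$.
\end{itemize}
In every case $\nu_p(\Delta(E))\equiv\nu_p(h)\pmod 2$, as required.

Now let $r$ be odd. Then $P$ is $2$-integral and $4\nmid\sigma-\sigma'$, so $2E$ is $2$-integral. The diagonal of $E$ is $2$-integral as well, so $E$ is even. We have $\nu_2(\sigma-\sigma')=\nu_2(\sigma')<\nu_2(\sigma)$ and $r-1$ is even, so $4\mid m$. Proposition \ref{prop:two} gives $\chi(h)=1$.

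Finally let $r$ be even. By \eqref{eq:roots}, $\sigma'$ is odd. The eigenvalues $\sigma'$ and $-1$ are odd while $\sigma$ and $n-1$ are even, so $E+F_1$ is $2$-integral by Lemma \ref{lem:block}. It annihilates $\one$, so it is even. Its rank is
$$m+n-1=\sigma\left(\frac{n(r-1)}{\sigma-\sigma'}-\sigma'\right).$$
The bracket is a difference of two units of $\Z_{(2)}$ and $\sigma$ is even, so this rank is divisible by $4$. Proposition \ref{prop:two} gives $\chi(h)\chi(n)=1$, that is, $h\equiv n\pmod 4$.
\end{proof}

\subsection{Three infinite families}

The next theorem applies, for instance, to every prime $w\equiv5\pmod 8$.

\begin{theorem}\label{thm:fam}
Let $w\equiv5\pmod 8$ be a positive integer all of whose prime factors are congruent to $1$ modulo $4$. Then none of the following exists:
\begin{itemize}
\item[(i)] a SRG with parameters $(3w^2,\,2\mu,\,\mu-w-1,\,\mu)$, where $\mu=(3w+1)(w-1)/4$;
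\item[(ii)] a distance-regular graph with intersection array
$$\Big\{w(w+1),\ \tfrac{(2w+1)(w-1)}2,\ 2w-1;\ 1,\ \tfrac{w+1}2,\ w(w-1)\Big\}\,;$$
\item[(iii)] a $(w^2,r,c)$-cover with $rc=w^2-4$ and $\gcd(r,w-2)\equiv3\pmod4$, such as a $(w^2,w-2,w+2)$-cover.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The eigenvalues other than $k=2\mu$ are $(w-1)/2$ and $\theta=-(3w+1)/2$. Their difference $2w$ is good. The multiplicity of $\theta$ is $m=3(w-1)(w+1)/4$, which is $2$ modulo $4$. On the other hand $k-\theta=w(3w+1)/2$, so $\gcd(3w^2,k-\theta)=w\equiv1\pmod 4$. This contradicts Corollary \ref{cor:odd}.

(ii) Write $w=2b-1$, so that $b\equiv3\pmod4$. Then
$$k=2bw,\quad b_1=(4b-1)(b-1),\quad b_2=4b-3,\quad c_2=b,\quad c_3=2w(b-1)\,.$$
Hence $a_2=(b-1)b_2$ and $a_3=2w$. Also $k_2=2wb_1$ and $k_3=(4b-1)(4b-3)$, which gives $v=2w^2(2b+1)$. The sequence
$$(u_0,u_1,u_2,u_3)=\Big(1,\ 0,\ -\frac1{b_1},\ \frac{b-1}{b_1}\Big)$$
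satisfies \eqref{eq:cos} with $\theta=0$, and
$$\sum_ik_iu_i^2=\frac{b_1+2w+(4b-3)(b-1)}{b_1}=\frac{2w^2}{b_1}\,.$$
By \eqref{eq:biggs}, the eigenvalue $0$ has multiplicity $m=(2b+1)b_1$ and projection
$$E=\frac{b_1I-A_2+(b-1)A_3}{2w^2}\,.$$
Since $b_1\equiv2\pmod4$, the hypotheses of Theorem \ref{thm:main} hold with $z=1$, so $4\mid m$. But $m=(2b+1)b_1\equiv 2\pmod 4$.

(iii) Here $\sigma=1-w$ and $\sigma'=w+1$, whose difference $-2w$ is good. The index $r$ is odd, so Theorem \ref{thm:cover} requires $\gcd(r,w-2)\equiv1\pmod4$.
\end{proof}

For $w=5$, part (i) is the theorem of \cite{AM} and part (ii) is the array $\{30,22,9;1,3,20\}$. Part (i) also excludes the partial geometries $\pg(w-1,(3w-1)/2,(w-1)/2)$, whose point graphs have these parameters. The first of them is $\pg(4,7,2)$.

\subsection{Irrational eigenvalues}

The projection of an arbitrary eigenvalue $\theta$ has its entries in the totally real field $\Q(\theta)$. Over such a field the role of $-1$ is taken by any unit of norm $-1$.

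\begin{theorem}\label{thm:irr}
Let $\theta\neq k$ be an eigenvalue of a connected $k$-regular graph, with multiplicity $m$ and projection $E$. Suppose that $2$ is unramified in $K=\Q(\theta)$, and that $2E$ and the diagonal of $E$ are integral at the primes above $2$. Suppose also that $K$ has a unit $\varepsilon$ of norm $-1$ which is a square modulo every odd prime of $K$ at which $E$ is not integral. Then $4\mid m$.
\end{theorem}

\begin{proof}
Define $\Delta(E)\in K$ as before. It is positive in every real embedding. The proofs of Lemmas \ref{lem:dual} and \ref{lem:odd} apply to the local ring $R$ of any prime of $K$. Those of Lemma \ref{lem:split} and of the first assertion of Proposition \ref{prop:two} apply when the maximal ideal of $R$ is $2R$. So $m$ is even. Put $\delta=(-1)^{m/2}\Delta(E)$ and consider the Hilbert symbols $(\varepsilon,\delta)$ at all places of $K$, see \cite[\S\S63, 71]{OM}.

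At a prime above $2$, the element $\delta$ lies in $1+4R$ up to a square. Its square root generates an unramified extension, so the symbol with the unit $\varepsilon$ is $1$. At an odd prime where $E$ is integral, $\delta$ has even valuation and the symbol is again $1$. At any other odd prime $\varepsilon$ is a local square, so the symbol is $1$. At a real place the symbol is the sign of $\varepsilon^{m/2}$. The product of all the symbols is therefore $(-1)^{m/2}$, and by Hilbert reciprocity it equals $1$.
\end{proof}

\section{Small cases}

Table \ref{tab:covers} lists some small covers excluded by Theorem \ref{thm:cover}. All of them have integral multiplicities. We do not claim that every row was previously open. The fourth row is the array $\{42,39,1;1,1,42\}$.

\begin{table}[h]
\centering
\begin{tabular}{|l|r|r|c|c|}
\hline
$(n,r,c)$ & $\sigma$ & $\sigma'$ & $\gcd(r,\sigma+1)$ & Required residue mod $4$\\ \hline
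$(25,3,7)$ & $-4$ & $6$ & $3$ & $1$\\
$(25,21,1)$ & $-4$ & $6$ & $3$ & $1$\\
$(41,14,3)$ & $-8$ & $5$ & $7$ & $1$\\
$(43,40,1)$ & $-6$ & $7$ & $5$ & $3$\\
$(71,18,4)$ & $-10$ & $7$ & $9$ & $3$\\
$(73,35,2)$ & $-8$ & $9$ & $7$ & $1$\\
$(101,6,14)$ & $20$ & $-5$ & $3$ & $1$\\ \hline
\end{tabular}
\caption{Antipodal covers that do not exist.}\label{tab:covers}
\end{table}

It is instructive to test the congruences on graphs that exist. The second subconstituent of the Hoffman--Singleton graph is a $(7,6,1)$-cover with $\sigma=2$ and $\sigma'=-3$, and indeed $\gcd(6,3)\equiv7\pmod 4$. The odd graph on $35$ vertices has spectrum $4^1,2^{14},(-1)^{14},(-3)^6$. For $\theta=-3$ we have $g(\theta)=10$, and indeed $6\equiv\gcd(35,7)-1\pmod4$.

\section{Final remarks}

We have shown that the non-existence of a $(75,32,10,16)$ SRG follows from a congruence that does not depend on the diameter or on the dimension of the eigenspace. The hypothesis that $g(\theta)$ is good cannot be dropped from Corollary \ref{cor:odd}. Indeed, the conclusion fails for some SRG with $g(\theta)=N$ whenever $N\equiv0$ or $3\pmod4$. For $N\equiv3\pmod 4$, the $N\times N$ lattice graph has the eigenvalue $\theta=N-2$ with $m=2(N-1)\equiv0\pmod 4$, while $\gcd(v,k-\theta)=N$. For $N\equiv0\pmod4$, the triangular graph $T(N+2)$ has odd order, and its eigenvalue $N-2$ has odd multiplicity $N+1$.

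We have not been able to decide family (i) of Theorem \ref{thm:fam} for all odd $w$. The first case left open is $w=7$, with parameters $(147,66,25,33)$. There Proposition \ref{prop:two} determines the parity of $\nu_7(\Delta(E))$ and gives no contradiction. The parameters $(95,40,12,20)$, excluded by computer in \cite{AM2}, also lie outside the method, since their eigenvalues $2$ and $-10$ differ by $12$.

\begin{thebibliography}{99}

\bibitem{Akiyama} K.~Akiyama, Nonexistence of a strongly regular graph with parameters $(266,45,0,9)$: a certificate-free Lean proof, arXiv:2609.08319.

\bibitem{AM} J.~Azarija and T.~Marc, There is no $(75,32,10,16)$ strongly regular graph, {\em Linear Algebra Appl.} 557 (2018); arXiv:1509.05933.

\bibitem{AM2} J.~Azarija and T.~Marc, There is no $(95,40,12,20)$ strongly regular graph, {\em J. Combin. Des.} 28 (2020); arXiv:1603.02032.

\bibitem{Bagchi} B.~Bagchi, Parametric restrictions on quasi-symmetric designs, {\em European J. Combin.} 99 (2022).

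\bibitem{BMV} E.~Bannai, A.~Munemasa and B.~Venkov, The nonexistence of certain tight spherical designs, {\em St. Petersburg Math. J.} 16 (2005), 609--625.

\bibitem{BCN} A.~E.~Brouwer, A.~M.~Cohen and A.~Neumaier, {\em Distance-Regular Graphs}, Springer, 1989.

\bibitem{BR} R.~H.~Bruck and H.~J.~Ryser, The nonexistence of certain finite projective planes, {\em Canad. J. Math.} 1 (1949), 88--93.

\bibitem{CS} J.~H.~Conway and N.~J.~A.~Sloane, {\em Sphere Packings, Lattices and Groups}, 3rd ed., Springer, 1999.

\bibitem{DLY} V.~Djaljapayan, Z.-Q.~Liao and W.-H.~Yu, Real equiangular lines in dimensions 18--20 and sharp fixed-angle bounds, arXiv:2611.34855.

\bibitem{GH} C.~D.~Godsil and A.~D.~Hensel, Distance regular covers of the complete graph, {\em J. Combin. Theory Ser. B} 56 (1992), 205--238.

\bibitem{GSY} G.~R.~W.~Greaves, J.~Syatriadi and P.~Yatsyna, Equiangular lines in low dimensional Euclidean spaces, {\em Combinatorica} 41 (2021); arXiv:2002.08085.

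\bibitem{KP} J.~H.~Koolen and J.~Park, Shilla distance-regular graphs, {\em European J. Combin.} 31 (2010), 2064--2073.

\bibitem{LWYC} Z.-Q.~Liao, J.~Wang, W.-H.~Yu and J.~Cai, Nonexistence of strongly regular graphs via Gegenbauer positivity and SRG counting, arXiv:2610.20259.

\bibitem{MT} A.~A.~Makhnev and L.~Yu.~Tsiovkina, On automorphisms of a distance-regular graph with intersection array $\{42,39,1;1,1,42\}$, {\em Doklady Math.} 84 (2011).

\bibitem{NV} G.~Nebe and B.~Venkov, On tight spherical designs, {\em St. Petersburg Math. J.} 24 (2013).

\bibitem{OM} O.~T.~O'Meara, {\em Introduction to Quadratic Forms}, Springer, 1963.

\end{thebibliography}

\end{document}
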